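\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tP}{\widetilde{\Psi}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{H\"older cohomology of flat Wieler solenoids by shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Trevi\~no states that on a flat Wieler solenoid the cohomology of forms of leafwise regularity $r\in\N$ and transversal H\"older regularity $\alpha>1$ is the real \v Cech cohomology. The statement needs correction, already for the Fibonacci solenoid. This paper gives a short proof of a sharp version, which covers every $r\in\N$ and $\alpha>1$ and contains all cases in which the original statement is true. The proof identifies cohomology classes with pseudo-orbits of a matrix.
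\end{abstract}
\maketitle

\section{Introduction and statement of results}

Inverse limits of expanding maps on branched manifolds entered dynamics with Williams' models of expanding attractors \cite{Wil}. Wieler \cite{Wie} showed that limits of a similar kind account for all irreducible Smale spaces with totally disconnected stable sets, and Anderson and Putnam \cite{AP} showed that spaces of self-similar tilings belong to this family. The real \v Cech cohomology of a tiling space can be computed from forms which are smooth along the leaves and transversally locally constant (\textbf{tlc}) \cite{KP}. Trevi\~no \cite{Tre} proposed to relax the second requirement to a H\"older condition.

Here is the setting; details are in \S\ref{sec:setting}. Let $\gamma$ be an expanding map with constant derivative $D$ on a flat branched $d$-manifold $\Gamma$, and let $\lambda_0>1$ be the least modulus of an eigenvalue of $D$. The \textbf{flat Wieler solenoid} $\Omega=\varprojlim(\Gamma,\gamma)$ has projections $\pi_k:\Omega\to\Gamma$ and a homeomorphism $\Phi$ induced by $\gamma$. The space $\mathcal S^r_\alpha$ consists of the functions
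\begin{equation}\label{eqn:S}
f=\sum_{k\geq0}\pi_k^*f^{(k)},\qquad \|f^{(k)}\|_{C^r(\Gamma)}=O(\lambda_0^{-\alpha k}).
\end{equation}
Write $\Psi^m_{r,\alpha}$ for the tangential $m$-forms with coefficients in $\mathcal S^r_\alpha$, and $\mathcal H^m_{r,\alpha}$ for the closed ones modulo $d\Psi^{m-1}_{r+1,\alpha-1}$. The main cohomological result of \cite{Tre}, Theorems 1.1 and 3.1 there,\footnote{Statements and numbering are those of the arXiv text, which I have not compared with the journal version. The results of \cite{Tre} on Ruelle spectra and on subshifts are not discussed here.} is
\begin{equation}\label{eqn:claim}
\mathcal H^*_{r,\alpha}\cong\check H^*(\Omega;\R)\qquad\text{for all } r\in\N \text{ and } \alpha>1. \tag{$*$}
\end{equation}

\emph{In this generality \eqref{eqn:claim} is false}; a counterexample which can be checked in a few lines is in \S\ref{subsec:subst}. I therefore prove a corrected statement, and then show that it includes every true case of \eqref{eqn:claim}.

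Let $\tP^m_{r,\alpha}$ be the space of forms $\sum_k\pi_k^*a_k$, where the $a_k$ are $m$-forms on $\Gamma$ with $\|a_k\|_{C^r}=O(\lambda_0^{(m-\alpha)k})$. When $D$ is a similarity, pulling back by $\pi_k$ scales $m$-forms by $\lambda_0^{-mk}$, so this is exactly $\Psi^m_{r,\alpha}$. Let $\tH^m_{r,\alpha}$ be the space of closed forms in $\tP^m_{r,\alpha}$ modulo those with a primitive in $\tP^{m-1}_{r,\alpha-1}$. Degree zero needs no discussion, since closed functions are constant by minimality.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a flat Wieler solenoid, $r\in\N$, $\alpha>1$ and $1\leq m\leq d$. Put $\theta=\lambda_0^{m-\alpha}$ and consider the eigenvalues of $\Phi^*$ on $\check H^m(\Omega;\R)$.
\begin{enumerate}
\item If none has modulus $\theta$, then every class in $\tH^m_{r,\alpha}$ contains a smooth tlc form. The kernel of the resulting surjection $\check H^m(\Omega;\R)\to\tH^m_{r,\alpha}$ is the sum of the generalized eigenspaces for eigenvalues of modulus less than $\theta$.
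\item If one has modulus $\theta$, then $\tH^m_{r,\alpha}$ is infinite dimensional.
\end{enumerate}
Thus $\tH^m_{r,\alpha}\cong\check H^m(\Omega;\R)$ if and only if every eigenvalue has modulus greater than $\lambda_0^{m-\alpha}$, which is the case for all large $\alpha$. If $m=1$ and $D$ is a similarity, in particular if $d=1$, then $\tH^1_{r,\alpha}=\mathcal H^1_{r,\alpha}$.
\end{theorem}

\begin{remark}
A few comments on the proof and its sources:
\begin{enumerate}
\item The argument in \cite{Tre} goes through pattern-equivariant forms, de Rham regularization, and conditional expectations for the invariant measure. A related comparison for the one-dimensional solenoids of Bratteli diagrams appears in \cite{Tre2}. None of these tools is needed here. The proof uses de Rham's theorem, the open mapping theorem and geometric series.
\item The role of small eigenvalues goes back to Clark and Sadun \cite[Theorem 3.1]{CS}, who identified the asymptotically negligible classes of a substitution tiling with a contracting subspace. Kellendonk \cite{Kel} described such classes by means of weakly pattern-equivariant primitives. Part (1) is a quantitative form of this phenomenon.
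\item For smooth forms, de Rham's theorem on branched manifolds is due to Sadun \cite{Sad}. The last step of the proof is the usual shadowing argument for hyperbolic matrices.
\end{enumerate}
\end{remark}

Two differences from \cite{Tre} have to be accounted for. First, primitives in Theorem \ref{thm:main} are $C^r$ rather than $C^{r+1}$ when $m\geq2$. Second, I allow any series in \eqref{eqn:S}. In \cite{Tre} the $k$th term is taken to be $\delta_kf=\Pi_kf-\Pi_{k-1}f$, where $\Pi_k$ averages over the fibres of $\pi_k$ and $\Pi_{-1}=0$; call this the \textbf{martingale convention}. That paper also uses that smooth tlc functions lie in $\mathcal S^r_\alpha$. This holds with arbitrary series, but not with the martingale convention, because averaging can create jumps at branch points. The next result shows that both changes are necessary.

\begin{theorem}\label{thm:fail}
Let $r\in\N$ and $\alpha>1$.
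\begin{enumerate}
\item If $d\geq2$, then $\mathcal H^d_{r,\alpha}$ is infinite dimensional, with either convention.
\item If $d=1$ and $\Gamma$ has a branch point, then with the martingale convention $\mathcal H^1_{r,\alpha}$ is infinite dimensional.
\end{enumerate}
\end{theorem}

If $\Gamma$ is a circle, the two conventions agree (Remark \ref{rem:circle}). So under either convention, every instance of \eqref{eqn:claim} which is true is an instance of Theorem \ref{thm:main}.

Section \ref{sec:setting} fixes notation and describes $\tP^m_{r,\alpha}$ by a rate of approximation. Section \ref{sec:coh} proves Theorem \ref{thm:main} and applies it to substitutions. Section \ref{sec:fail}, which is not needed for that proof, establishes Theorem \ref{thm:fail}.

\section{Flat Wieler solenoids and their forms}\label{sec:setting}

The branched manifold $\Gamma$ is a finite complex, made of $d$-dimensional polytopes glued along faces by translations, and $\gamma$ is a cellular surjection. As in \cite{AP,Tre}, it is assumed to be primitive and recognizable and to force the border. Then $\R^d$ acts minimally on $\Omega$. Writing the action as $z\mapsto z+t$, one has
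$$\Phi(z+t)=\Phi z+Dt,\qquad \pi_0\circ\Phi=\gamma\circ\pi_0,\qquad \pi_k=\pi_0\circ\Phi^{-k}.$$

Let $p\in\Gamma$ and let $U$ be its $\varepsilon$-neighborhood, with $\varepsilon$ small. The map $(z,t)\mapsto z+t$ is a homeomorphism from $\pi_0^{-1}(p)\times B_\varepsilon$ onto $\pi_0^{-1}(U)$. I call $U$ a \textbf{chart} centered at $p$. Two features of charts will be used.
\begin{itemize}
\item[(C)] The coordinate $t$ and the contractions $z+t\mapsto z+st$, $0\leq s\leq1$, descend to $U$. This is because $U$ is a union of polyhedral cones with apex $p$.
\item[(F)] There is a $K$, the same for all $p$, such that $\pi_0\Phi^K(z+t)$ does not depend on $z\in\pi_0^{-1}(p)$ for $|t|<\varepsilon$. This is border forcing: a supertile of order $K$ determines the tiles touching it.
\end{itemize}

\subsection{Spaces of forms}
A tangential $j$-form is a map $\Omega\to\Lambda^j\R^{d*}$. It is $C^r$ if its derivatives along the action up to order $r$ exist and are continuous. A $C^r$ form \textbf{on} an open set $V\subset\Gamma$ is a $C^r$ form on $\pi_0^{-1}(V)$ which, together with these derivatives, is constant on the fibres of $\pi_0$. Bump functions of the coordinate $t$ give smooth partitions of unity on $\Gamma$.

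Fix $r$, $\alpha$, $m$ and $\theta$ as in Theorem \ref{thm:main}. From now on $\|\cdot\|$, $\dist$ and $O(\cdot)$ refer, for forms, to the $C^r$ norm. Let $A^j$ be the Banach space of $C^r$ $j$-forms on $\Gamma$, and let $T=\Phi^*$. The operator $T$ is bounded and invertible on $C^r$ forms on $\Omega$, commutes with $d$, and acts on $A^j$ as $\gamma^*$. For $a\in A^j$ the form $\pi_k^*a$ is $T^{-k}a$.

By the chain rule, $\|T^{-k}\|\leq C\|D^{-k}\|^j$ on $j$-forms. Since $\|D^{-k}\|^{1/k}\to\lambda_0^{-1}$ and $\theta<\lambda_0^{m-1}$,
\begin{equation}\label{eqn:sum}
\sum_{k\geq0}\theta^k\|T^{-k}\|<\infty\qquad\text{on $j$-forms, for every } j\geq m-1.
\end{equation}
This is the only use of the hypothesis $\alpha>1$ in the proof of Theorem \ref{thm:main}. For $j\geq m-1$ set
$$E^j=\Big\{\sum_{k\geq0}T^{-k}a_k:\ a_k\in A^j,\ a_k=O(\theta^k)\Big\},$$
so that $E^m=\tP^m_{r,\alpha}$ and $E^{m-1}=\tP^{m-1}_{r,\alpha-1}$.

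\begin{lemma}\label{lem:tele}
A $C^r$ form $\eta$ lies in $E^j$ if and only if $\dist(T^n\eta,A^j)=O(\theta^n)$. More precisely, the relations
$$s_n=\sum_{k\leq n}T^{n-k}a_k,\qquad a_n=s_n-Ts_{n-1}\quad(s_{-1}=0)$$
match the expansions $\eta=\sum T^{-k}a_k$ having $a_k=O(\theta^k)$ with the sequences $s_n\in A^j$ having $T^n\eta-s_n=O(\theta^n)$.
\end{lemma}

\begin{proof}
Given an expansion, $T^n\eta-s_n=\sum_{k\geq1}T^{-k}a_{n+k}=O(\theta^n)$ by \eqref{eqn:sum}. Given $(s_n)$, we have $a_n=O(\theta^n)$ because $T$ is bounded, and $\sum_{k\leq n}T^{-k}a_k=T^{-n}s_n\to\eta$ by \eqref{eqn:sum}.
\end{proof}

\section{H\"older cohomology and pseudo-orbits}\label{sec:coh}

Let $H=\check H^m(\Gamma;\R)$, a finite dimensional space, and let $M=\gamma^*:H\to H$. Define the space of \textbf{pseudo-orbits} and its subspace of \textbf{small} sequences by
$$\mathcal P=\{(h_n)_{n\geq0}: h_n-Mh_{n-1}=O(\theta^n)\},\qquad \mathcal N=\{(h_n)_{n\geq0}: h_n=O(\theta^n)\},$$
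where $h_n\in H$ and $h_{-1}=0$.

\begin{theorem}\label{thm:orbits}
There is an isomorphism $\tH^m_{r,\alpha}\cong\mathcal P/\mathcal N$ which sends a closed form $a\in A^m$ to the orbit $(M^n[a])_{n \geq 0}$.
\end{theorem}

The proof rests on two lemmas, one about forms on $\Gamma$ and one about approximation by them. Let $G^j=\{a\in A^j:da\in A^{j+1}\}$, and let $Z^j\subset G^j$ be the subspace of closed forms.

\begin{lemma}\label{lem:dR}
The complex $(G^*,d)$ computes $\check H^*(\Gamma;\R)$, with $T$ inducing $\gamma^*$, and every class has a smooth representative. The map $a\mapsto[a]$ is continuous on $Z^j$, and every exact $a\in Z^j$ has a primitive $b\in G^{j-1}$ with $\|b\|\leq C\|a\|$.
\end{lemma}

\begin{proof}
The $C^r$ forms with $C^r$ differential on open subsets of $\Gamma$ make up a complex of sheaves. These sheaves are fine, being stable under multiplication by smooth functions. On a chart, closed functions are constant, and a closed form $a$ of degree $j\geq1$ has the Poincar\'e primitive
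$$b(z+t)=\int_0^1s^{j-1}\,\iota_t\,a(z+st)\,ds,$$
which is a $C^r$ form on the chart by (C). So the complex is a fine resolution of the constant sheaf $\R$. The global sections of such a resolution compute \v Cech cohomology \cite[Chapter 5]{War}, naturally with respect to morphisms of resolutions. Pullback by $\gamma$ is such a morphism. So is the inclusion of smooth forms, to which the same reasoning applies. This proves the first sentence.

With the norm $\|b\|+\|db\|$, the space $G^{j-1}$ is Banach, and $d:G^{j-1}\to Z^j$ is bounded with finite dimensional cokernel. Its range is therefore closed, and the open mapping theorem gives the bound.
\end{proof}

\begin{lemma}\label{lem:approx}
If $\eta\in E^j$ and $d\eta\in E^{j+1}$, then there are $s_n\in G^j$ with
$$T^n\eta-s_n=O(\theta^n)\qquad\text{and}\qquad T^nd\eta-ds_n=O(\theta^n).$$
If $\eta$ is closed, the $s_n$ can be taken closed.
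\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many charts $U_i$ with centers $p_i$. Choose points $y_i\in\pi_0^{-1}(p_i)$ and a smooth partition of unity $\chi_i$ subordinate to the cover. For a $C^r$ form $\xi$ on $\Omega$, define a form $\xi_i$ on $U_i$ by copying $\xi$ from a single leaf:
$$\xi_i(z+t)=\xi(y_i+t),\qquad z\in\pi_0^{-1}(p_i).$$
Put $P\xi=\sum_i\chi_i\xi_i$ and $Q\xi=\sum_id\chi_i\wedge\xi_i$. These operators are bounded in the $C^r$ norm, take values in $A^*$, and satisfy $dP=Pd+Q$. If $\xi\in T^KA^*$, then $\xi_i=\xi$ over $U_i$ by (F), so $P\xi=\xi$ and $Q\xi=0$. Hence, for any $\xi$ and $n\geq K$,
$$\|PT^n\xi-T^n\xi\|+\|QT^n\xi\|\leq C\dist(T^n\xi,T^KA^*)\leq C'\dist(T^{n-K}\xi,A^*).$$
By Lemma \ref{lem:tele}, the right side is $O(\theta^n)$ for $\xi=\eta$ and for $\xi=d\eta$. So $s_n=PT^n\eta$, whose differential is $PT^nd\eta+QT^n\eta$, has the required properties.

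If $d\eta=0$, then $ds_n=O(\theta^n)$. Lemma \ref{lem:dR} gives $c_n\in G^j$ with $dc_n=ds_n$ and $c_n=O(\theta^n)$. Replace $s_n$ by $s_n-c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Let $\eta\in E^m$ be closed. By Lemma \ref{lem:approx} there are $s_n\in Z^m$ with $T^n\eta-s_n=O(\theta^n)$. Then $s_n-Ts_{n-1}=O(\theta^n)$, so $([s_n])\in\mathcal P$. Any other choice changes $s_n$ by $O(\theta^n)$. Thus $\eta\mapsto([s_n])$ is a well defined linear map to $\mathcal P/\mathcal N$. For $\eta=a\in Z^m$ one can take $s_n=T^na$. Fix a linear map $\sigma:H\to Z^m$ choosing a representative of each class.

\emph{The map is onto.} Given $(h_n)\in\mathcal P$, let $a_k=\sigma(h_k-Mh_{k-1})$. The form $\sum T^{-k}a_k\in E^m$ is closed, and the $s_n$ attached to it by Lemma \ref{lem:tele} are closed with $[s_n]=h_n$.

\emph{Exact forms are in the kernel.} Let $\eta=d\omega$ with $\omega\in E^{m-1}$. Lemma \ref{lem:approx}, applied to $\omega$, shows that the $s_n$ can be taken exact.

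\emph{Forms in the kernel are exact.} Suppose $[s_n]=O(\theta^n)$. Replacing $s_n$ by $s_n-\sigma[s_n]$, we may assume that every $s_n$ is exact. Then $a_n=s_n-Ts_{n-1}$ is exact and $O(\theta^n)$, so Lemma \ref{lem:dR} gives $b_n\in G^{m-1}$ with $db_n=a_n$ and $b_n=O(\theta^n)$. The form $\omega=\sum T^{-n}b_n$ lies in $E^{m-1}$, and $d\omega=\sum T^{-n}a_n=\eta$ by Lemma \ref{lem:tele}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\check H^m(\Omega;\R)=\varinjlim(H,M)$, the map $\pi_0^*$ identifies this space with the sum of the generalized eigenspaces of $M$ for nonzero eigenvalues, and identifies $\Phi^*$ with $M$.

For (1), split $H=H^<\oplus H^>$ according to whether the eigenvalues have modulus below or above $\theta$. Let $(h_n)\in\mathcal P$ and $e_k=h_k-Mh_{k-1}$. In $H^<$,
$$h_n=\sum_{k\leq n}M^{n-k}e_k=O(\theta^n).$$
In $H^>$, the series $h=\sum_kM^{-k}e_k$ converges, and
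$$h_n-M^nh=-\sum_{k\geq1}M^{-k}e_{n+k}=O(\theta^n).$$
Moreover, if $h\in H^>$ and $M^nh=O(\theta^n)$, then $h=M^{-n}(M^nh)\to0$, so $h=0$. Hence $h\mapsto(M^nh)$ maps $H$ onto $\mathcal P/\mathcal N$ with kernel $H^<$. Now apply Theorem \ref{thm:orbits} to smooth representatives of the classes $h$.

For (2), complexify and take $Mv=\mu v$ with $v\neq0$ and $|\mu|=\theta$. The sequences $(n^\beta\mu^nv)$, $0<\beta<1$, are pseudo-orbits and are linearly independent modulo $\mathcal N$.

Finally, let $m=1$ and let $D$ be a similarity, so that $\tP^j_{r,\alpha}=\Psi^j_{r,\alpha}$. The primitives $b_n$ in the proof of Theorem \ref{thm:orbits} are now functions with $\|b_n\|+\|db_n\|=O(\theta^n)$. That is, they are $O(\lambda_0^{(1-\alpha)n})$ in $C^{r+1}(\Gamma)$, and $\omega\in\mathcal S^{r+1}_{\alpha-1}$. So the two notions of exactness agree.
\end{proof}

\begin{remark}
For general $D$ there is a $\kappa\geq0$, depending only on $D$, such that $\Psi^j_{r,\alpha+\kappa}\subset\tP^j_{r,\alpha}\subset\Psi^j_{r,\alpha-\kappa}$ for $\alpha>\kappa$. Indeed, the two scales differ only by the action of $D^{\pm k}$ on $\Lambda^j\R^{d*}$. Theorem \ref{thm:main} therefore gives a statement in the original spaces for every $D$: if $\alpha$ is large, the closed forms in $\Psi^m_{r,\alpha}$, modulo those with a primitive in $\Psi^{m-1}_{r,\alpha-1-2\kappa}$, compute $\check H^m(\Omega;\R)$.
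\end{remark}

\begin{remark}\label{rem:circle}
If $\Gamma$ is a circle, $\Pi_0$ is a bounded projection of the $C^r$ functions on $\Omega$ onto $A^0$. One can then take $s_n=\Pi_0T^nf$ in Lemma \ref{lem:tele}, which produces the expansion $f=\sum\delta_kf$. So the martingale convention is no restriction in this case.
\end{remark}

\subsection{Application: substitutions with small eigenvalues}\label{subsec:subst}
Consider the substitution $\mathsf a\mapsto\mathsf{aab}$, $\mathsf b\mapsto\mathsf{ab}$, which generates the Fibonacci tilings. It is primitive and aperiodic. It forces the border because both images begin with $\mathsf a$ and end with $\mathsf b$. Here $\Gamma$ is a wedge of two loops and $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda_0=(3+\sqrt5)/2$ and $\lambda_0^{-1}$. Thus $\check H^1(\Omega;\R)=\R^2$, whereas by Theorem \ref{thm:main}
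$$\dim\mathcal H^1_{r,\alpha}=\begin{cases}1&\text{if }1<\alpha<2,\\ \infty&\text{if }\alpha=2,\\ 2&\text{if }\alpha>2.\end{cases}$$

The loss of a class can be seen by hand. Let $a$ be a smooth $1$-form on $\Gamma$ representing the contracting eigenvector, so that $Ta=\lambda_0^{-1}a+du$ with $u\in C^\infty(\Gamma)$. Iterating $a=\lambda_0^{-1}T^{-1}a+dT^{-1}u$ gives
$$a=d\Big(\sum_{k\geq1}\lambda_0^{1-k}\,\pi_k^*u\Big),$$
and the function in parentheses belongs to $\mathcal S^{r+1}_{\alpha-1}$ whenever $\alpha\leq2$. This example also locates a gap in \cite{Tre}. Lemma 3.1 there bounds $[\pi_k^*a]$ by a multiple of $\|a\|$ which is independent of $k$, but here $[\pi_k^*a]=\lambda_0^k[\pi_0^*a]$.

No other constant can replace the $1$ in \eqref{eqn:claim}. For even $n$, the companion matrix of $x^n-2x-1$ is primitive and unimodular. It has an eigenvalue in $(-\frac12,0)$, and its leading eigenvalue $\rho_n$ is irrational and tends to $1$. A high power of it is the matrix of a substitution whose images share their first letter, share their last letter, and contain all words of length two. Then $\Gamma$ is a wedge of $n$ loops, and by Theorem \ref{thm:main} the isomorphism requires $\alpha>1+\log2/\log\rho_n$. This bound tends to infinity with $n$.

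\section{Obstructions to the original statement}\label{sec:fail}

\subsection{The extra leafwise derivative}
Part (1) of Theorem \ref{thm:fail} comes from a Euclidean fact. Its counterpart for bounded functions and Lipschitz vector fields is due to Preiss \cite{Pre} and McMullen \cite{McM}. The proof below adapts to $C^r$ the Riesz product method, which was applied to the divergence equation by Wojciechowski \cite{Woj} and Curc\u a \cite{Cur}.

\begin{lemma}\label{lem:div}
Let $d\geq2$ and $r\in\N$. There are a function $f\in C^r(\TT^d)$ and a point $x_0$ such that $\dv v=f$ has no $C^{r+1}$ solution on any neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Suppose not. Let $f\in C^r(\TT^2)$ have mean zero, and regard it as a function on $\TT^d$. Patch local solutions with a partition of unity and average over the last $d-2$ variables. This gives a $C^{r+1}$ field on $\TT^2$ with divergence $f+g$, where $g\in C^{r+1}$ has mean zero. If $\bar g(y)$ is the mean of $g$ in $x$, then $g$ is the divergence of the $C^{r+1}$ field $\big(\int_0^x(g-\bar g),\int_0^y\bar g\big)$. By the open mapping theorem, every such $f$ is therefore $\dv v$ with $\|v\|_{C^{r+1}}\leq C\|f\|_{C^r}$. Below, $C$ denotes constants depending only on $r$.

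Let $q_k\in\{0,\dots,r+1\}$ be the residue of $k$ modulo $r+2$, and let $c_k=(-1)^{q_k}\binom{r+1}{q_k}$. The sum of $c_kq_k^j$ over a period is $0$ for $0\leq j\leq r$ and is $\pm(r+1)!$ for $j=r+1$. Let $n$ be a multiple of $r+2$, and on $\TT^n=(\R/2\pi\mathbb Z)^n$ define
$$R_k=\prod_{l\leq k}\cos^2(\vartheta_l/2),\qquad F_k=c_kR_{k-1}\cos\vartheta_k=c_k(2R_k-R_{k-1}),\qquad W_j=\sum_{k=1}^nq_k^jF_k.$$
Since $1=R_0\geq R_1\geq\dots\geq0$, summation by parts gives $|W_j|\leq C$ for $j\leq r$. On the other hand, $|W_{r+1}(0)|=(r+1)!\,n/(r+2)$.

Fix $n$, substitute $\vartheta_k=N^k(x+q_ky)$, and let the integer $N$ tend to infinity. A frequency $\ell\in\mathbb Z^n\setminus\{0\}$ becomes $\xi(\ell)=\sum_k\ell_kN^k(1,q_k)$. If $k$ is the last index with $\ell_k\neq0$, then $|\xi_1|\to\infty$ and the slope $\tau=\xi_2/\xi_1$ tends to $q_k$. Any two distinct frequencies stay distinct for large $N$, and all frequencies of $F_k$ have last index $k$.

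Let $f$ be the trigonometric polynomial with $\partial_x^rf=W_0(\vartheta(x,y))$ and with the same frequencies. Then $\partial_x^{r-j}\partial_y^jf=W_j(\vartheta(x,y))+o(1)$ uniformly for $j\leq r$, and derivatives of lower order are $o(1)$. So for large $N$ we have $f=\dv v$ with $\|v\|_{C^{r+1}}\leq C$.

Choose a polynomial $p(q)=\sum_{j\leq r+1}p_jq^j$ which equals $q^{r+2}$ at $q=0,\dots,r+1$, and set
$$w=\partial_y^{r+1}v_1+\sum_jp_j\,\partial_x^{r+1-j}\partial_y^jv_2,\qquad\text{so that }|w|\leq C.$$
Fix $\ell\neq0$, and let $u_i$ be the Fourier coefficient of $\partial_x^{r+1}v_i$ at $\xi(\ell)$. Then $|u_i|\leq C$ and, for large $N$,
$$\widehat W_0(\ell)=u_1+\tau u_2,\qquad \widehat w(\xi(\ell))=\tau^{r+1}u_1+p(\tau)u_2.$$
Since $\tau\to q_k$, it follows that $\widehat w(\xi(\ell))\to q_k^{r+1}\widehat W_0(\ell)=\widehat W_{r+1}(\ell)$. Also, $w$ and $W_{r+1}$ both have mean zero.

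Let $\mathcal K$ be a Fej\'er kernel on $\TT^n$. For large $N$ the function $\mathcal K\circ\vartheta$ is nonnegative with mean one, so
$$\Big|\int_{\TT^n}W_{r+1}\,\mathcal K\Big|=\lim_{N\to\infty}\Big|\int_{\TT^2}w\cdot(\mathcal K\circ\vartheta)\Big|\leq C.$$
Letting $\mathcal K$ concentrate at the origin gives $|W_{r+1}(0)|\leq C$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(1)]
Take infinitely many disjoint balls in an open $d$-cell of $\Gamma$. Let $f_i\in C^r(\Gamma)$ be supported in the $i$th ball and agree near its center with a rescaled copy of $f$ near $x_0$. The closed forms $(\pi_0^*f_i)\,dx_1\wedge\dots\wedge dx_d$ lie in $\Psi^d_{r,\alpha}$ with either convention. Forms in $\Psi^{d-1}_{r+1,\alpha-1}$ are $C^{r+1}$ on leaves, so by Lemma \ref{lem:div} no nontrivial finite linear combination of these forms is exact.
\end{proof}

\subsection{The martingale convention}
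\begin{proof}[Proof of Theorem \ref{thm:fail}(2)]
Here $\Gamma$ is an oriented graph. At a branch point there are two distinct germs of edges, both leaving or both entering, and by (F) some iterate of $\gamma$ identifies them. Passing to their last distinct images, we find edges $e\neq e'$, both leaving or both entering one vertex, with subintervals $J\subset e$ and $J'\subset e'$ that $\gamma$ maps bijectively onto the same interval $J_0$ inside an edge. By minimality, $e$ lies on a simple oriented cycle $c$. Being simple, $c$ avoids $e'$.

For $x\in J_0$, the averaging measure on $\pi_0^{-1}(x)$ gives the sets $\pi_1^{-1}(J)$ and $\pi_1^{-1}(J')$ weights $w,w'>0$. These do not depend on $x$, because the transverse measure is invariant. Take a smooth nonzero bump $\beta\geq0$ in $J_0$. Let $g$ equal $w'\beta\circ\gamma$ on $J$, equal $-w\beta\circ\gamma$ on $J'$, and vanish elsewhere. Then $\int_cg\,dx\neq0$, and for $k\geq1$ the function $f_k=\pi_k^*g$ satisfies $\Pi_{k-1}f_k=0$. Thus $\delta_kf_k=f_k$ and $\delta_jf_k=0$ for $j\neq k$, so $f_k\in\mathcal S^r_\alpha$ with the martingale convention.

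Suppose that a finite sum $\sum t_kf_k\,dx$ equals $du$, where $u\in\mathcal S^{r+1}_{\alpha-1}$ and $\delta_ku=\pi_k^*u^{(k)}$ with $u^{(k)}\in C^{r+1}(\Gamma)$. Away from the fibres of $\pi_0$ over the vertices, averaging commutes with differentiation. Hence $d\pi_k^*u^{(k)}=t_kf_k\,dx$ on a dense set, and so everywhere. It follows that $t_kg\,dx$ is exact on $\Gamma$, and integrating over $c$ gives $t_k=0$. The classes of the forms $f_k\,dx$ are therefore linearly independent.
\end{proof}

\end{document}
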